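# Matricial functions without a generator: Berezin transforms and automatic analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muhly and Solel characterized the Berezin transforms of a Hardy algebra $H^\infty(E)$ by their matricial structure, assuming that a faithful representation of infinite multiplicity is available. We remove this assumption in two ways. First, over any additive category of representations, every bounded matricial function on a similarity-invariant matricial set is a Berezin transform with the same norm. Second, over a type II factor, if $E$ has finite left dimension, every matricial function on the open discs is a convergent tensorial power series. This needs no boundedness, no continuity and no infinite multiplicity. Examples show that neither the type II hypothesis nor finite left dimension can be dropped.

## 1. Introduction

### Setting

As in [MS13], $M$ is a $W^*$-algebra with separable predual, and $E$ is a countably generated $W^*$-correspondence over $M$ with faithful unital left action. A *module* is a separable Hilbert space with a normal unital representation of $M$. It is *finite* if the commutant of $M$ on it is finite, and *infinite* otherwise. All $M$-linear maps are assumed bounded. Write
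$$\Phi H=E\otimes_M H,\qquad \Phi(t)=I_E\otimes t,\qquad L_\theta h=\theta\otimes h\quad(\theta\in E^{\otimes k}).$$

A *point* on $H$ is an $M$-linear map $z:\Phi H\to H$. Put $z^{(0)}=I$ and $z^{(k+1)}=z\Phi(z^{(k)})$. An *intertwiner* from $z$ to $w$ is an $M$-linear map $C$ with $Cz=w\Phi(C)$. The points are *similar* if some intertwiner is invertible. A function $f$ on a set of points, with $f(z)\in B(H)$ for $z$ on $H$, is *matricial* if $Cf(z)=f(w)C$ for every intertwiner $C$ between points of that set.

A point $z$ defines a representation $\pi_z$ of the algebraic tensor algebra, which extends the action of $M$ and sends the creation operator $T_\xi$ to $zL_\xi$. We use the following facts from [MS04] and [MS13, §2].

* $\pi_z$ is completely contractive if and only if $\|z\|\le1$.
* Let $\mathcal{AC}(H)$ be the set of such $z$ for which $\pi_z$ extends weak-\* continuously to $H^\infty(E)$. It contains $\mathbb D(H)=\{z:\|z\|<1\}$.
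* If $F\in H^\infty(E)$ has Fourier coefficients $\theta_k\in E^{\otimes k}$, then $\|\theta_k\|\le\|F\|$. On $\mathbb D(H)$ the *Berezin transform* $\widehat F(z)=\pi_z(F)$ equals
$$\sum_{k\ge0}z^{(k)}L_{\theta_k}.\tag{1}$$

Any series (1) with $\limsup\|\theta_k\|^{1/k}\le1$ is called a *tensorial power series*. Throughout, $\Sigma$ is a nonempty collection of nonzero modules closed under finite direct sums (a full additive subcategory, in the language of [MS13]). The unions of the sets above over $H\in\Sigma$ are written $\mathbb D(\Sigma)$ and $\mathcal{AC}(\Sigma)$.

### Previous results

Suppose $\Sigma$ contains a *special generator*, which is a certain faithful module of infinite multiplicity. Muhly and Solel [MS13, Theorems 1.3, 4.4, 4.7, 4.8] proved that:

* matricial functions on $\mathcal{AC}(\Sigma)$ are Berezin transforms;
* matricial functions on $\mathbb D(\Sigma)$ are tensorial power series, and the bounded ones are Berezin transforms.

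Without a generator they obtained only a power series, assuming that every module is faithful and that $f$ is locally uniformly bounded [MS13, Theorem 5.1]. They wrote that "additional information appears to be needed" to conclude that a bounded $f$ is a Berezin transform.

The generator is still required in later work on weighted Hardy algebras. The result [MS16, Theorem 7.11] uses all normal representations. Barik, Muhly and Solel [BMS, §5] (November 2026) assume that $\Sigma$ contains a universal generator in order to show that bounded matricial functions come from the Hardy algebra.

For $M=\mathbb C$ and finite matrices, norm-preserving extension from varieties is known by work of Agler–McCarthy [AM], Ball–Marx–Vinnikov [BMV] and Salomon–Shalit–Shamovich [SSS]. The general analyticity theorems for noncommutative functions [KVV, AuM] assume local boundedness.

### New results

Let $\mathcal U$ be $\mathbb D(\Sigma)$ or $\mathcal{AC}(\Sigma)$. Call a nonempty set $\Omega\subseteq\mathcal U$ *invariant in $\mathcal U$* if it is closed under finite direct sums and contains each point of $\mathcal U$ that is similar to a point of $\Omega$. Examples are $\mathcal U$ itself and any nonempty common zero set of a family of Berezin transforms.

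**Theorem A.** *Let $M$, $E$ and $\Sigma$ be arbitrary, and let $\Omega$ be invariant in $\mathbb D(\Sigma)$ or in $\mathcal{AC}(\Sigma)$. For every bounded matricial function $f$ on $\Omega$ there is $F\in H^\infty(E)$ with*
$$\widehat F|_\Omega=f,\qquad \|F\|=\sup_{z\in\Omega}\|f(z)\|.$$
*The same holds for matrices of functions, and for the weighted discs and weighted Hardy algebras of [MS16].*

Thus no additional information is needed, and the generator hypothesis in [BMS] can be dropped. Theorem A follows from an interpolation theorem for arbitrary dual operator algebras (Theorem 2.2).

The second result removes boundedness too. Over a semifinite factor, modules have a Murray–von Neumann dimension. Since $\Phi$ preserves direct sums, there is a constant $d(E)\le\infty$, the *left dimension* of $E$, with
$$\dim\Phi H=d(E)\dim H .$$
For example, $d(M^n)=n$. Every finite-index correspondence over a II$_1$ factor has finite left dimension.

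**Theorem B.** *Let $M$ be a type II factor, let $d(E)<\infty$, and let $\Sigma$ be arbitrary. Let $f$ be any matricial function on $\mathbb D(\Sigma)$.*

1. *The function $f$ is a tensorial power series.*
2. *The following are equivalent:*
   * *(a) $f=\widehat F$ on $\mathbb D(\Sigma)$ for some $F\in H^\infty(E)$;*
   * *(b) $f$ is bounded on $\mathbb D(H)$ for a single $H\in\Sigma$;*
   * *(c) $f$ is the restriction of a matricial function on $\mathcal{AC}(\Sigma)$.*

   *In that case $\|F\|=\sup_{\mathbb D(H)}\|f\|$ for every $H\in\Sigma$.*

For instance, $\Sigma$ may consist only of the finite multiples of $L^2(M)$, where $M$ is a II$_1$ factor. To my knowledge, automatic analyticity was not previously known in the absence of infinite multiplicity.

As in [MS16, Theorem 7.11], the implication (c)⇒(a) gives equality on the open discs. I do not know whether an extension as in (c) must also equal $\widehat F$ at all points of norm one. It does if it is bounded, by Theorem A.

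Call $(E,\Sigma)$ *regular* if every matricial function on $\mathbb D(\Sigma)$ is a tensorial power series.

**Theorem C.** *Let $M$ be a factor.*

1. *$(E,\Sigma)$ is regular for every $E$ if and only if $\Sigma$ contains an infinite module.*
2. *If all modules in $\Sigma$ are finite and $d(E)<\infty$, then $(E,\Sigma)$ is regular if and only if $M$ is of type II.*

*Both statements remain true if "regular" means that every matricial function on $\mathcal{AC}(\Sigma)$ agrees on $\mathbb D(\Sigma)$ with a Berezin transform.*

## 2. Interpolation in dual operator algebras

Let $A\subseteq B(K)$ be a unital weak-\* closed algebra. In this section a *representation* is a unital, weak-\* continuous, completely contractive homomorphism $\pi:A\to B(H)$. Let $\mathcal P(\pi)$ be the set of positive invertible $Q\in B(H)$ such that $Q^{-1/2}\pi(\cdot)Q^{1/2}$ is completely contractive.

Each $Q\in\mathcal P(\pi)$ commutes with $\pi(B)$ for every unital $C^*$-subalgebra $B\subseteq A$. Indeed, if $u\in B$ is unitary, then $\pi(u)$ and $Q^{-1/2}\pi(u)Q^{1/2}$ are contractions with contractive inverses. Both are therefore unitary, which gives $\pi(u)Q\pi(u)^*=Q$.

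The argument below combines Sarason's duality approach to interpolation with a quotient renorming like the one in the proof of Paulsen's similarity theorem [P, Chapter 9]. Related families of Pick conditions appear in [CLW, DH], and a related double commutant theorem appears in [BS].

**Lemma 2.1.** *Let $\pi$ be a representation on $H$, let $x,y\in H$, and put $\phi(a)=\langle\pi(a)x,y\rangle$. Then*
$$\|\phi\|=\inf_{Q\in\mathcal P(\pi)}\|Q^{-1/2}x\|\,\|Q^{1/2}y\|.$$

*Proof.* The inequality $\le$ is clear. Let $t>\|\phi\|^{1/2}$ and put $\rho(a)=a\otimes I_{\ell^2}$. The predual $A_*$ is a quotient of the trace class, so there are $\xi,\eta\in K\otimes\ell^2$ of norm at most $t$ with $\phi(a)=\langle\rho(a)\xi,\eta\rangle$.

Fix $\varepsilon>0$, and let $R$ be the closure of
$$\{(\rho(a)\xi,\ \varepsilon\pi(a)x):a\in A\}.$$
This space is invariant under $\rho\oplus\pi$, and
$$\varepsilon^{-1}\langle h,y\rangle=\langle k,\eta\rangle\qquad\text{for }(k,h)\in R.\tag{2}$$
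Let $\lambda=(\rho\oplus\pi)|_R\oplus\pi$, and define
$$C:R\oplus H\to H,\qquad C((k,h),h')=\varepsilon^{-1}h+\varepsilon h'.$$
Then $C\lambda(a)=\pi(a)C$ and $Q:=CC^*\ge\varepsilon^2I$. The operator $V=Q^{-1/2}C$ is a coisometry, and $Q^{-1/2}\pi(a)Q^{1/2}=V\lambda(a)V^*$. Hence $Q\in\mathcal P(\pi)$.

Since $x=C((\xi,\varepsilon x),0)$, we have $\|Q^{-1/2}x\|^2\le t^2+\varepsilon^2\|x\|^2$. By (2),
$$\langle C((k,h),h'),y\rangle=\langle k,\eta\rangle+\varepsilon\langle h',y\rangle,$$
so $\|Q^{1/2}y\|^2=\|C^*y\|^2\le t^2+\varepsilon^2\|y\|^2$. Let $\varepsilon\to0$ and $t\to\|\phi\|^{1/2}$. ∎

**Theorem 2.2.** *Let $\pi_i:A\to B(H_i)$ be any family of representations, and let $T_i\in B(H_i)$. The following are equivalent.*

1. *There is $a\in A$ with $\|a\|\le1$ and $\pi_i(a)=T_i$ for all $i$.*
2. *For every finite list $i_1,\dots,i_n$, with repetitions allowed, and every $Q\in\mathcal P(\bigoplus_j\pi_{i_j})$, we have $\|Q^{-1/2}(\bigoplus_jT_{i_j})Q^{1/2}\|\le1$.*

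*Proof.* The first condition clearly implies the second. Conversely, the second condition and Lemma 2.1, applied to $\bigoplus_j\pi_{i_j}$, give
$$\Big|\sum_j\langle T_{i_j}x_j,y_j\rangle\Big|\le\Big\|\sum_j\langle\pi_{i_j}(\cdot)x_j,y_j\rangle\Big\|_{A_*}.$$
Thus $\langle\pi_i(\cdot)x,y\rangle\mapsto\langle T_ix,y\rangle$ extends to a well-defined contractive linear functional on a subspace of $A_*$. A Hahn–Banach extension is the required element of $(A_*)^*=A$. ∎

## 3. Bounded matricial functions

In the weighted setting one is given positive $X_k\in\mathcal L(E^{\otimes k})$, $k\ge1$, commuting with the left action of $M$, with $X_1$ invertible and $\limsup\|X_k\|^{1/k}<\infty$. For positive $M$-linear $Q$ put
$$\Theta_z(Q)=\sum_{k\ge1}z^{(k)}(X_k\otimes Q)z^{(k)*}.$$
The weighted disc is $\{z:\|\Theta_z(I)\|<1\}$. We need only two facts from [MS16] about the associated weighted Hardy algebra $A$:

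* each point $z$ of the weighted disc defines a representation $\pi_z$ of $A$ in the sense of §2;
* if $\pi_w$ is completely contractive, then $\Theta_w(I)\le I$.

The unweighted case is $X_1=I$ and $X_k=0$ for $k>1$.

**Proof of Theorem A.** Assume $\sup_\Omega\|f\|\le1$. The set $\Omega$ is closed under direct sums, and $f$ respects them. By Theorem 2.2 it therefore suffices to show that
$$\|Q^{-1/2}f(z)Q^{1/2}\|\le1\qquad(z\in\Omega,\ Q\in\mathcal P(\pi_z)).\tag{3}$$
Such a $Q$ commutes with $M$. So $z_Q=Q^{-1/2}z\Phi(Q^{1/2})$ is a point similar to $z$, and $\pi_{z_Q}=Q^{-1/2}\pi_z(\cdot)Q^{1/2}$.

Suppose $\Omega$ is invariant in $\mathcal{AC}(\Sigma)$. The representation $\pi_{z_Q}$ is completely contractive and weak-\* continuous, so $z_Q\in\Omega$. Then (3) is the inequality $\|f(z_Q)\|\le1$.

Suppose instead that $\Omega$ is invariant in the open discs. We have
$$Q^{-1/2}\Theta_z(Q)Q^{-1/2}=\Theta_{z_Q}(I)\le I.$$
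Hence, for $\varepsilon>0$,
$$\Theta_z(Q+\varepsilon I)\le Q+\varepsilon I-\varepsilon\big(1-\|\Theta_z(I)\|\big)I.$$
Thus $z_{Q+\varepsilon I}$ lies in the open disc, and so in $\Omega$. This proves (3) for $Q+\varepsilon I$. Now let $\varepsilon\to0$.

We obtain $F$ with $\widehat F|_\Omega=f$ and $\|F\|\le\sup_\Omega\|f\|$. The reverse inequality holds because each $\pi_z$ is contractive.

For an $m\times m$ matrix of functions, apply Theorem 2.2 to $M_m(A)$. An element of $\mathcal P(\mathrm{id}_m\otimes\pi_z)$ commutes with $M_m\otimes I$, so it equals $I_m\otimes Q$ with $Q\in\mathcal P(\pi_z)$. The same argument then applies. ∎

The following corollary removes faithfulness from [MS13, Theorem 5.1(2)]. Other radii and central centres reduce to this case by scaling and translation.

**Corollary 3.1.** *Let $f$ be matricial on $\mathbb D(\Sigma)$ and bounded on $\{z\in\mathbb D(\Sigma):\|z\|\le r\}$ for each $r<1$. Then $f$ is a tensorial power series.*

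*Proof.* By Theorem A, for $0<r<1$ there is $F_r\in H^\infty(E)$ with $f(rz)=\widehat{F_r}(z)$. Hence $f=\sum_kf_k$, where $f_k(z)$ is the $k$th Taylor coefficient of $t\mapsto f(tz)$. The set
$$\{\theta\in E^{\otimes k}: f_k(z)=z^{(k)}L_\theta\text{ for all }z\in\mathbb D(\Sigma)\}$$
contains, for each $r$, an element of norm at most $r^{-k}\|F_r\|$. Choose $\theta_k$ in this set with norm within $1$ of the infimum. Then $\limsup\|\theta_k\|^{1/k}\le1$. ∎

**Corollary 3.2.** *Let $\Omega$ be invariant in $\mathcal{AC}(\Sigma)$ and closed, up to unitary equivalence, under countable direct sums. Then every matricial function on $\Omega$ is a Berezin transform.*

*Proof.* For any sequence $z_j\in\Omega$, the operator $\bigoplus_jf(z_j)$ is unitarily equivalent to a value of $f$. So $f$ is bounded, and Theorem A applies. ∎

This contains [MS13, Theorem 1.3] and extends it to subvarieties.

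## 4. Automatic analyticity

In this section $M$ is a type II factor and $d=d(E)<\infty$. We use standard dimension theory.

* Dimension is countably additive and takes every value in $[0,\infty]$. A module $K$ embeds in $H$ exactly when $\dim K\le\dim H$.
* The cokernel dimension $\dim(\ker t)^\perp$ of an $M$-linear map $t$ equals $\dim\overline{\operatorname{ran}t}$.
* If $0<\dim H<\infty$, then $\operatorname{End}_M(H)$ is a II$_1$ factor, with trace normalized by $\operatorname{Tr}p=\dim pH$.

If $\Sigma$ contains an infinite module, then every countable direct sum of points of norm at most $r$ is a direct summand of such a point on that module. So $f$ is bounded on $\{\|z\|\le r\}$, and Corollary 3.1 gives Theorem B(1). The work lies in the case of finite modules.

We first construct a power series that agrees with $f$ at nilpotent points. We then show that the Taylor remainder is controlled on pieces of small dimension. Finally we split the whole remainder into such pieces, at a cost polynomial in the degree.

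### 4.1. The candidate series

Call a point *admissible* if its module is finite and it is similar to a point of norm less than $1$. A finite block triangular point with admissible diagonal blocks is admissible, since a block diagonal similarity makes the off-diagonal blocks arbitrarily small.

The function $f$ induces a matricial function on all admissible points, as follows. Given an admissible $z$, embed its module in a member of $\Sigma$ and extend a similar strict contraction by zero. This gives $w\in\mathbb D(\Sigma)$ and intertwiners $i:z\to w$ and $j:w\to z$ with $ji=I$. Put $f(z)=jf(w)i$. If $C:z\to z'$ is an intertwiner, so is $i'Cj:w\to w'$, and therefore
$$Cf(z)=j'(i'Cj)f(w)i=j'f(w')i'Cji=f(z')C.$$
Taking $C=I$ shows that the definition is independent of the choices and consistent with the original $f$.

For a finite module $K$ put
$$\mathcal F_k(K)=K\oplus\Phi K\oplus\dots\oplus\Phi^kK.$$
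This module is finite because $d<\infty$. Let $s_k$ be the truncated shift on it: $s_k$ maps $\Phi(\Phi^lK)$ identically onto $\Phi^{l+1}K$ for $l<k$, and is zero for $l=k$. It is strictly triangular, hence admissible.

For a point $z$ on $H$ let $R_k=[I,z,\dots,z^{(k)}]:\mathcal F_k(H)\to H$. Then
$$z\Phi(R_k)-R_ks_k=[0,\dots,0,z^{(k+1)}].\tag{4}$$

**Lemma 4.1.** *There is a tensorial power series that agrees with $f$ at every admissible point $z$ such that $z^{(k)}=0$ for some $k$.*

*Proof.* Let $K\neq0$ be finite, and let $t_K:K\to\Phi^kK$ be the corner entry of $f(s_k)$. If $b:K\to K'$ is $M$-linear, then $\bigoplus_l\Phi^l(b)$ intertwines the truncated shifts. Hence
$$\Phi^k(b)t_K=t_{K'}b.\tag{5}$$
In particular, $t_K^*L_\xi$ commutes with $\operatorname{End}_M(K)$ for every $\xi\in E^{\otimes k}$. So $\xi\mapsto t_K^*L_\xi$ is a bounded right module map from $E^{\otimes k}$ to $M$. By self-duality it equals $\langle\theta_k,\cdot\rangle$ for some $\theta_k$, which means that $t_K=L_{\theta_k}$.

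Since $M$ is a factor, $\|L_\theta\|=\|\theta\|$ on every nonzero module. Applying (5) to the inclusions into $K\oplus K'$ shows that $\theta_k$ does not depend on $K$.

The projections $\mathcal F_k(K)\to\mathcal F_l(K)$ are intertwiners, so $f(s_k)h=\sum_{l\le k}\theta_l\otimes h$ for $h\in K$. If $z^{(k+1)}=0$, then $R_k$ is an intertwiner by (4). It follows that $f(z)=\sum_{l\le k}z^{(l)}L_{\theta_l}$.

Finally, fix $0<r<1$ and choose $K_k\ne0$ with $\dim\mathcal F_k(K_k)\le2^{-k}$. The point $w=\bigoplus_krs_k$ on $\bigoplus_k\mathcal F_k(K_k)$ is admissible, and $r^kL_{\theta_k}$ is an entry of $f(w)$. Hence $r^k\|\theta_k\|\le\|f(w)\|$ for all $k$. ∎

This series converges at every admissible point and defines a matricial function there. Let $g$ be $f$ minus the series. We must prove that $g=0$.

**From here to the end of §4.3, fix a point $z\neq0$ on a finite module $H$, and a number $r$ with $\|z\|<r<1$.**

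### 4.2. The remainder on maps of small width

We use the difference calculus of Taylor [T] and Kaliuzhnyi-Verbovetskyi–Vinnikov [KVV]. Let $w$ be admissible on $K$, and let $u:\Phi K\to H$ be $M$-linear. The inclusion of $H$ and the projection onto $K$ are intertwiners, so
$$g\begin{pmatrix}z&u\\0&w\end{pmatrix}=\begin{pmatrix}g(z)&\Delta(w,u)\\0&g(w)\end{pmatrix}$$
for some $\Delta(w,u)\in B(K,H)$. For an intertwiner $b:w'\to w$ and an $M$-linear map $X:K\to H$,
$$\Delta(w',u\Phi(b))=\Delta(w,u)b,\tag{6}$$
$$\Delta(w,z\Phi(X)-Xw)=g(z)X-Xg(w).\tag{7}$$
These identities come from the intertwiners $I\oplus b$ and $[I,X]$, respectively. Applying (6) to $b=\binom{\alpha I}{\beta I}:w\to w\oplus w$ and $u=[u_1,u_2]$ shows that $\Delta(w,u)$ is linear in $u$.

**Lemma 4.2.** *There are $\delta>0$ and $\gamma<\infty$ such that $\|\Delta(w,u)\|\le\gamma\|u\|$ whenever $\|w\|\le r$ and $\dim K\le\delta$.*

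*Proof.* Suppose not. By linearity, there are $K_j,w_j,u_j$ with
$$\dim K_j\le2^{-j},\quad\|w_j\|\le r,\quad\|u_j\|\le2^{-j},\quad\|\Delta(w_j,u_j)\|\ge j.$$
Then $w=\bigoplus_jw_j$ is admissible and $u=[u_1,u_2,\dots]$ is bounded. By (6), the bounded operator $\Delta(w,u)$ restricts to $\Delta(w_j,u_j)$ on $K_j$. This is a contradiction. ∎

Fix these constants $\delta$ and $\gamma$. For $k\ge1$ and an $M$-linear map $v:\Phi^kH\to H$, take the shift $s_{k-1}$ on $\mathcal F_{k-1}(H)$ and define
$$\Lambda_k(v)=\Delta(s_{k-1},[0,\dots,0,v])\big|_H\in B(H).$$
The map $\Lambda_k$ is linear, and
$$\Lambda_k(v\Phi^k(b))=\Lambda_k(v)b\quad(b\in\operatorname{End}_M(H)),\qquad \Lambda_k(z^{(k)})=g(z).\tag{8}$$
The first identity follows from (6). The second follows from (4), (7) and $g(s_{k-1})=0$.

For $0\le l<k$ define the closed submodule
$$N_l(v)=\{h\in\Phi^lH:\ v(\xi\otimes h)=0\text{ for all }\xi\in E^{\otimes(k-l)}\},$$
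and put
$$\operatorname{width}(v)=\sum_{l=0}^{k-1}\dim\big(\Phi^lH\ominus N_l(v)\big).$$
Width has two elementary properties.

* **(W1)** $\operatorname{width}(v\pm v')\le\operatorname{width}(v)+\operatorname{width}(v')$, because $N_l(v\pm v')\supseteq N_l(v)\cap N_l(v')$.
* **(W2)** If $v=v'\Phi^{k-l}(t)$ for an $M$-linear map $t$ defined on $\Phi^lH$, then the $l$th summand of the width is at most $\dim\overline{\operatorname{ran}t}$, because $\ker t\subseteq N_l(v)$.

**Lemma 4.3.** *If $\operatorname{width}(v)\le\delta$, then $\|\Lambda_k(v)\|\le\gamma r^{-k}\|v\|$.*

*Proof.* Write $s=s_{k-1}$, $\tilde v=[0,\dots,0,v]$ and $N=\bigoplus_{l<k}N_l(v)$. By the definition of $N_l(v)$, the map $s$ sends $\Phi N$ into $N$, and $\tilde v$ vanishes on $\Phi N$. Let $P$ be the projection onto $K=\mathcal F_{k-1}(H)\ominus N$. Then $\dim K\le\delta$, and
$$Ps\Phi(P)=Ps,\qquad\tilde v\Phi(P)=\tilde v.$$
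Let $D$ act as $r^l$ on $\Phi^lH$, so that $Ds=rs\Phi(D)$. Put
$$w=rPs|_{\Phi K},\qquad u=r^{1-k}\tilde v|_{\Phi K},\qquad b=PD.$$
Then $\|w\|\le r$, $\|b\|\le1$, $bs=w\Phi(b)$ and $u\Phi(b)=\tilde v$. By (6), $\Lambda_k(v)=\Delta(w,u)b|_H$. Lemma 4.2 gives the estimate. ∎

### 4.3. A decomposition with polynomial loss

One could reduce to small width by cutting $H$ into roughly $d^k$ pieces. That loses a factor of roughly $d^{k/2}$, so for $d>1$ it proves $g(z)=0$ only when $\|z\|<d^{-1/2}$. The next lemma avoids the exponential loss. Its proof is modelled on the Calderón–Zygmund decomposition and on the telescoping argument in the fundamental lemma of real interpolation.

**Lemma 4.4.** *Let $c$ be a point on $H$ with $\|c\|\le1$, and let $k\geq1$. Put $n=\dim H$ and $B=k\sqrt{3n/\delta}$. Let $J\ge0$ be the least integer with*
$$2^{-J}kn(1+d+\dots+d^{k-1})\le\delta/3.$$
*There are partitions $\mathcal E_j$ of $I_H$ into $2^j$ orthogonal projections in $\operatorname{End}_M(H)$, and $M$-linear maps $v_*,v_p:\Phi^kH\to H$ of width at most $\delta$, such that*
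$$c^{(k)}=v_*+\sum_{j<J}\sum_{p\in\mathcal E_j}v_p,$$
*where $\|v_*\|\le1$ and, for $p\in\mathcal E_j$,*
$$v_p=v_p\Phi^k(p),\qquad\|v_p\|\le3B\,2^{-j/2}.$$

*Proof.* **Partitions.** On $\operatorname{End}_M(H)$ define
$$\Psi(a)=c\Phi(a)c^*,\qquad\omega(a)=\sum_{l=0}^{k-1}\operatorname{Tr}\Psi^l(a).$$
The functional $\omega$ is normal and positive, with $\omega\ge\operatorname{Tr}$ and $\omega(I)\le kn$. The algebra has no minimal projections, so every projection splits as $p=p'+p''$ with $\omega(p')=\omega(p'')$. Start with $\mathcal E_0=\{I\}$, and obtain $\mathcal E_{j+1}$ by splitting each member of $\mathcal E_j$ in this way. Then $\omega(p)\le2^{-j}kn$ for $p\in\mathcal E_j$.

**Truncation.** Put $a(p)=c^{(k)}\Phi^k(p)$. For $p\in\mathcal E_j$ and $j\le J$ we construct a contraction $b(p):\Phi^kH\to H$ with
$$b(p)=b(p)\Phi^k(p),\qquad\operatorname{width}b(p)\le\delta/3,\qquad\|a(p)-b(p)\|\le B2^{-j/2}.\tag{9}$$

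If $j=J$, take $b(p)=a(p)$. By (W2) with $t=\Phi^l(p)$, its width is at most $\sum_{l<k}d^l\operatorname{Tr}p\le\delta/3$.

If $j<J$, put $\lambda=3kn2^{-j}/\delta$ and $a_l=c^{(l)}\Phi^l(p)$. Let $e_l$ be the spectral projection of $a_la_l^*=\Psi^l(p)$ for the interval $(\lambda,\infty)$. Then
$$\sum_{l<k}\operatorname{Tr}e_l\le\omega(p)/\lambda\le\delta/3,\qquad\|(I-e_l)a_l\|^2\le\lambda.$$
Define contractions $b_l:\Phi^lH\to H$ by
$$b_0=p,\qquad b_{l+1}=c\,\Phi(e_lb_l),$$
and set $b(p)=b_k$. Clearly $b_k=b_k\Phi^k(p)$. For each $l<k$, the map $b_k$ has $\Phi^{k-l}(e_lb_l)$ as a right factor. So (W2) bounds its width by $\sum_{l<k}\operatorname{Tr}e_l\le\delta/3$.

To estimate the error, write
$$a_{l+1}-b_{l+1}=c\,\Phi\big((I-e_l)a_l+e_l(a_l-b_l)\big).$$
The two terms in the bracket have orthogonal ranges. Hence
$$\|a_{l+1}-b_{l+1}\|^2\le\lambda+\|a_l-b_l\|^2.$$
Since $a_0=b_0$, we get $\|a_k-b_k\|^2\le k\lambda=B^22^{-j}$. This proves (9).

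**Telescoping.** Put $v_*=b(I)$. For $p\in\mathcal E_j$ with $j<J$, put
$$v_p=b(p')+b(p'')-b(p).$$
Then $v_p=v_p\Phi^k(p)$, and $v_p$ has width at most $\delta$ by (W1). Since $a(p)=a(p')+a(p'')$, the last estimate in (9) gives $\|v_p\|\le3B2^{-j/2}$. Finally,
$$v_*+\sum_{j<J}\sum_{p\in\mathcal E_j}v_p=\sum_{p\in\mathcal E_J}b(p)=\sum_{p\in\mathcal E_J}a(p)=c^{(k)}.\qquad∎$$

**Proof of Theorem B(1).** Apply Lemma 4.4 to $c=z/\|z\|$. For $x\in H$ and $j<J$, the first identity in (8), Lemma 4.3 and the Cauchy–Schwarz inequality give
$$\sum_{p\in\mathcal E_j}\|\Lambda_k(v_p)x\|=\sum_{p\in\mathcal E_j}\|\Lambda_k(v_p)px\|\le3\gamma Br^{-k}2^{-j/2}\sum_{p\in\mathcal E_j}\|px\|\le3\gamma Br^{-k}\|x\|.$$
By the second identity in (8),
$$\|g(z)\|=\|z\|^k\,\|\Lambda_k(c^{(k)})\|\le\gamma\,(1+3BJ)\Big(\frac{\|z\|}{r}\Big)^k.$$
The numbers $\gamma,\delta,n,d$ do not depend on $k$, so $B=O(k)$ and $J=O(k)$. Letting $k\to\infty$ gives $g(z)=0$. Also $g(0)=0$ by Lemma 4.1. ∎

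### 4.4. Proof of Theorem B(2)

Clearly (a) implies (b) and (c). For the converses, write $f$ as the series (1) and put
$$F_r=\sum_lr^lT_{\theta_l}\in H^\infty(E),\qquad 0<r<1.$$
Let $P_k$ be the projection of the Fock space onto its first $k+1$ summands. On $\mathcal F_k(K)$ we have $f(rs_k)=P_kF_rP_k\otimes I_K$. Every nonzero $K$ is faithful, so
$$\|f(rs_k)\|=\|P_kF_rP_k\|,\tag{10}$$
however small $\dim K$ is.

Assume (b), and let $C=\sup_{\mathbb D(H)}\|f\|$. Choose $K\neq0$ so that $\mathcal F_k(K)$ embeds in $H$. Then $rs_k\oplus0\in\mathbb D(H)$, so (10) is at most $C$.

Assume instead (c), with extension $\tilde f$. Fix $H\in\Sigma$ and a sequence $r_m\uparrow1$. Choose nonzero modules $K_{k,m}$ such that $\bigoplus_{k,m}\mathcal F_k(K_{k,m})$ embeds in $H$. Let $w$ be the point $(\bigoplus_{k,m}r_ms_k)\oplus0$ on $H$. It lies in $\mathcal{AC}(H)$, since $\pi_w$ is a direct sum of weak-\* continuous completely contractive representations. The projection onto the $(k,m)$ summand intertwines $r_ms_k\oplus0\in\mathbb D(H)$ with $w$. So for $r=r_m$, (10) is at most $C:=\|\tilde f(w)\|$.

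In both cases, letting $k\to\infty$ gives $\|F_{r_m}\|\le C$ along a sequence $r_m\uparrow1$. Any weak-\* cluster point $F$ has Fourier coefficients $\theta_l$ and norm at most $C$. Thus $\widehat F=f$ on $\mathbb D(\Sigma)$. The bound obtained from (b) gives the norm formula. ∎

Here is a special case in the language of free analysis.

**Corollary 4.5.** *Let $N$ be a II$_1$ factor with separable predual, and let $d\in\mathbb N$. For every $n$, let $f$ map the row ball $\{Z\in M_n(N)^d:\|\sum_iZ_iZ_i^*\|<1\}$ into $M_n(N)$. Suppose $Cf(Z)=f(W)C$ whenever $C$ is a rectangular matrix over $N$ with $CZ_i=W_iC$ for all $i$. Then $f(Z)=\sum_k\sum_{|\alpha|=k}c_\alpha Z^\alpha$, where the $c_\alpha$ are scalars with*
$$\limsup_k\Big(\sum_{|\alpha|=k}|c_\alpha|^2\Big)^{1/(2k)}\le1.$$

*Proof.* Apply Theorem B with $M=N'$ on $L^2(N)$, with $E=M^d$, and with $\Sigma$ the finite multiples of $L^2(N)$. This gives the expansion with $c_\alpha\in M$. Each $c_\alpha$ is an entry of $r^{-k}f(rs_k)$ on $\mathcal F_k(L^2(N))$, where $k=|\alpha|$. So $c_\alpha\in N\cap N'=\mathbb C$. ∎

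## 5. Sharpness

**Lemma 5.1.** *Let $\xi\in E$ be such that $zL_\xi$ is compact for every $z\in\mathcal{AC}(\Sigma)$. Suppose that $z_0L_\xi$ has an eigenvalue $\lambda\ne0$ for some $z_0\in\mathbb D(\Sigma)$. Then there is a matricial function on $\mathcal{AC}(\Sigma)$ whose restriction to $\mathbb D(\Sigma)$ is not a tensorial power series.*

*Proof.* Let $f(z)$ be the Riesz projection of $zL_\xi$ at $\lambda$, taken to be zero if $\lambda$ is not in the spectrum. An intertwiner from $z$ to $w$ intertwines $zL_\xi$ with $wL_\xi$, and hence intertwines their resolvents. Integrating over a sufficiently small circle about $\lambda$ shows that $f$ is matricial. The function $t\mapsto f(tz_0)$ vanishes near $0$ but not at $t=1$, so it is not analytic. ∎

**Proof of Theorem C.** Over a factor, every module embeds in any infinite module. So if $\Sigma$ contains an infinite module, countable direct sums show that a matricial function on $\mathbb D(\Sigma)$ is bounded on each set $\{\|z\|\le r\}$, and that a matricial function on $\mathcal{AC}(\Sigma)$ is bounded. Corollary 3.1 and Theorem A then give the "if" part of (1). The "if" part of (2) is Theorem B.

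It remains to give two counterexamples when all modules in $\Sigma$ are finite. In that case $M$ is semifinite.

*Type I, any $E$.* Here $E$ is a direct sum of copies of $M$, so a point on $H$ is a row $(z_i)$ over $\operatorname{End}_M(H)$. Let $e\in M$ be a minimal projection, and take $\xi=(e,0,\dots)$. Then $zL_\xi=ez_1$ has finite rank on every finite module. At $z_0=(\frac12I,0,\dots)$ it has the eigenvalue $\frac12$. Lemma 5.1 applies, which completes (2).

*Any semifinite factor, a coarse correspondence.* Fix $K\in\Sigma$. Let $E$ be the self-dual completion of $K\otimes_{\mathbb C}M$, with $M$ acting on the left on the first factor. Then $\Phi H=K\otimes_{\mathbb C}H$, with $M$ acting on $K$ only.

The trace on $\operatorname{End}_M(K)$ is a sum of positive vector functionals. So there is $x\ne0$ in $K$ with $\langle bx,x\rangle\le\operatorname{Tr}b$ for all $b\ge0$. Put $\xi=x\otimes1$.

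Let $z$ be a contractive point on a finite module $H$, and let $(h_i)$ be an orthonormal basis of $H$. The maps $z_i=z(\,\cdot\otimes h_i):K\to H$ are $M$-linear, and
$$\sum_i\|zL_\xi h_i\|^2=\sum_i\langle z_i^*z_ix,x\rangle\le\sum_i\operatorname{Tr}(z_i^*z_i)=\sum_i\operatorname{Tr}(z_iz_i^*)=\operatorname{Tr}(zz^*)\le\dim H.$$
So $zL_\xi$ is Hilbert–Schmidt. On $H=K$, the point
$$z_0(k\otimes h)=\tfrac12\big\langle h,\,x/\|x\|\big\rangle k$$
has norm $\frac12$ and satisfies $z_0L_\xi x=\frac12\|x\|x$. Lemma 5.1 applies, which completes (1). ∎
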